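\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\jl}{\langle\lambda\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Ai}{Ai}

\numberwithin{equation}{section}

\begin{document}
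\title[KdV shock waves with long-range initial data]{On dispersive shock waves of the Korteweg--de Vries equation with long-range initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in the dispersive shock region a smooth steplike solution of the Korteweg--de Vries equation approaches a modulated one-gap solution, however slowly the initial data tend to their limits. Our decay assumptions concern only the first two derivatives of the data, and they hold whenever $q_{xx}(x,0)=O(x^{-2})$. The modulus is that of Gurevich and Pitaevskii, but the phase is different. It is the critical value of an explicit function built from the two tails, corrected by a shift which comes from a modified transmission coefficient. Tails of order $|x|^{-\alpha}$ produce a drift of the phase of order $t^{1-\alpha}$ for $\alpha<1$ and $\log t$ for $\alpha=1$. For integrable tails the known formula is recovered.
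\end{abstract}

\maketitle

\section{Introduction}

Let $q(x,t)$ be a real solution of the Korteweg--de Vries (KdV) equation
\[
q_t=6qq_x-q_{xxx},\qquad x\in\R,\ t\ge0,
\]
whose initial profile $q_0=q(\cdot,0)$ is steplike:
\beq\label{ini}
\lim_{x\to\pm\infty}q_0(x)=b_\pm,\qquad b_+=0,\quad b_-=-c^2,\quad c>0.
\eeq
We call $\tilde q(x)=q_0(x)-b_\pm$, $\pm x>0$, the tails of $q_0$. If they decay quickly, three regimes appear for large $t$:
\begin{enumerate}[1.]
\item small oscillations about $-c^2$ for $x<-6c^2t$;
\item a dispersive shock wave for $-6c^2t<x<4c^2t$;
\item finitely many solitons for $x>4c^2t$.
\end{enumerate}
This paper is about the second regime. Put $\xi=\frac{x}{12t}\in(-c^2/2,c^2/3)$ and let $a=a(\xi)\in(0,c)$ be the root of
\beq\label{defa}
\int_{-a^2}^0\frac{(\la-\mu)(\la+a^2)\,d\la}{\sqrt{|\la(\la+a^2)(\la+c^2)|}}=0,\qquad \mu=-\xi-\frac{c^2-a^2}{2}.
\eeq
It depends smoothly on $\xi$, and $-a^2<\mu<0$ (\cite[Lemma 2.1]{EGT}). With the complete elliptic integral $K=K(a/c)$ set
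\beq\label{defQ}
\cQ(\phi,\xi)=c^2-a^2-2c^2\dn^2\Big(K+\frac{K\phi}{\pi},\frac ac\Big),\qquad
B(\xi)=\frac{\pi c}{K}(12\xi-2c^2-2a^2).
\eeq
Gurevich and Pitaevskii \cite{GP} obtained this modulated wave, with $\phi=tB(\xi)$ to leading order, by Whitham averaging. A phase shift was derived from the Riemann--Hilbert problem in \cite{EGKT}. Egorova, Gladka, and Teschl \cite{EGT} identified the resulting expression as a one-gap solution, whose Dirichlet divisor depends on $\xi$ and on the transmission coefficient. The strongest result known to us is due to Egorova, Piorkowski, and Teschl \cite{EPT} (see also \cite{Pi}, and \cite{GGJM} for soliton gases). If $\E^{\eta|x|}\tilde q\in L^1$ for some $\eta>0$ and $x^4q_0^{(j)}\in L^1$ for $1\le j\le7$, then
\beq\label{old}
q(x,t)=\cQ\big(tB(\xi)-\Delta_0(\xi),\xi\big)+O(t^{-1})
\eeq
with an explicit function $\Delta_0$, which we recall in Section \ref{sec4}. The soliton region has been treated under moment conditions in \cite{EMT}. For a zero background, oscillating long-range data are studied in \cite{Ry}.

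We are not aware of a description of the shock wave and its phase for non-integrable tails. For such tails the Jost solutions, and with them $\Delta_0$, in general do not exist. Eigenvalues may accumulate at $-c^2$, and the spectral data may be very singular at $-c^2$ and $0$. One may therefore ask whether the one-gap form of the wave survives without any rate in \eqref{ini}, and if so, what its phase is. We answer both questions under the assumption
\beq\label{hyp}
\lim_{|x|\to\infty}xq_0'(x)=0,\qquad \int_\R|x|^{\eps}|q_0''(x)|\,dx<\infty\quad\text{for some }\eps\in(0,\tfrac12).
\eeq
By Landau's inequality on dyadic intervals, \eqref{hyp} follows from \eqref{ini} and $q_0''=O(x^{-2})$. Thus tails like $|x|^{-\alpha}$ with any $\alpha>0$, $1/\log|x|$, or $\sin(\log|x|)/\log\log|x|$ are allowed, with either sign and on both sides. We make no spectral assumptions. By a solution we mean a smooth one which is bounded, together with each of its $x$-derivatives, on every strip $\R\times[0,t_0]$. It exists, for example, if $q_0'$ lies in all Sobolev spaces $H^n(\R)$ (see \cite{ILS}, \cite{Ga}, \cite{Pa}).

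Our main result, Theorem \ref{main}, is the formula
\beq\label{new}
q(x,t)=\cQ\big(\Theta(x,t)-\Delta(\xi),\xi\big)+o(1),\qquad t\to\infty,
\eeq
which holds uniformly for $\xi$ in compact subintervals of $(-c^2/2,c^2/3)$. Here $\Theta$ is a critical value of the explicit function \eqref{defF}, and $\Delta$ is given by \eqref{defDelta}. In Theorem \ref{phase} we show that, to first order in the tails, $\Theta-tB$ equals
\beq\label{defD}
\mathcal D(\xi,t)=\frac{\pi}{2K}\left(\frac1a\int_0^{\eta_+t}\tilde q(y)\,dy+\frac{1}{\sqrt{c^2-a^2}}\int_{\eta_-t}^0\tilde q(y)\,dy\right),
\eeq
where
\beq\label{eta}
\eta_+=-\frac{12\mu a}{c}>0,\qquad \eta_-=-\frac{12(c^2+\mu)\sqrt{c^2-a^2}}{c}<0.
\eeq
Hence the spectrum of the one-gap solution is the same as in \cite{EGT}, but its divisor is in general no longer a function of $\xi$ alone. For integrable tails the leading terms of \eqref{new} and \eqref{old} agree. We do not obtain a rate in \eqref{new}, and we do not treat the two boundaries of the region.

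The proof uses the nonlinear steepest descent method \cite{DZ} with a $g$-function \cite{DVZ} and the usual Airy parametrix. The new ingredient is the treatment of the spectral points $-c^2$ and $0$, near which we never analyze the scattering data. The parametrix there is the exact transfer matrix of $q_0$ from the origin to a point $y_\pm\approx\eta_\pm t$. Several other ideas are borrowed. The equations for the critical point are a form of the hodograph solution of the Whitham equations; see \cite{Ti}, \cite{Du}, and, for the related phase formula at small dispersion, \cite{DVZ}, \cite{GK}. The correction \eqref{defD} is an analogue of Dollard's phase \cite{Do}. Recovering $q$ from the product of the two Weyl solutions follows \cite{EPT}.

\section{The phase $\Theta(x,t)$ and the phase shift $\Delta(\xi)$}\label{sec2}

Fix a compact interval $\mathcal I\subset(-c^2/2,c^2/3)$. All estimates are uniform in $\xi\in\mathcal I$. Fractional powers are principal, and on the real axis they are taken from above. We write $k=\sqrt\la$ and $\jl=1+|\la|$, and $\si_j$ are the Pauli matrices. A holomorphic function is called real if it is real on the real axis.

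Choose $r_0>0$ such that the entries of $E^0=(-c^2,-a^2,0)$ are more than $5r_0$ apart. Let $C_\pm$ be the positively oriented circles $|\la-b_\pm|=r_0$. A second radius $r<r_0/4$, depending only on $c$ and $\mathcal I$, is fixed in \eqref{consts} below. Let $L>0$ be any number such that $|\tilde q(y)|\le r/4$ and $|q_0'(y)|\le(r/4)^{3/2}$ for $|y|\ge L$. Put
\[
S(\la,y)=\int_0^y\sqrt{\la-v(z)}\,dz,\qquad
v(z)=\begin{cases}q_0(z),&|z|\ge L,\\ b_\pm,&0<\pm z<L,\end{cases}
\]
and let $\Lambda=\{\la:\im\la\ge0,\ |\la-b_+|\ge r/2,\ |\la-b_-|\ge r/2\}$.

For $E=(E_1,E_2,E_3)$ close to $E^0$ we also write $E_-=E_1$ and $E_+=E_3$. Set
\[
\cR(\la)=\prod_{j=1}^3\sqrt{\la-E_j},\qquad \mathfrak s=E_1+E_2+E_3,\qquad
V=2\pi\Big(\int_{E_2}^{E_3}\frac{d\la}{|\cR|}\Big)^{-1}.
\]
Then $V=\pi\sqrt{E_3-E_1}/K(\mathfrak m)$ with $\mathfrak m^2=(E_3-E_2)/(E_3-E_1)$. On the four intervals into which the $E_j$ divide $\R$, from left to right, $\cR/|\cR|$ equals $-\I,-1,\I,1$. The first and third are called gaps, the other two bands. Let
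\[
\Omega(\la)=\int_{E_1}^\la\frac{z-h}{2\cR(z)}\,dz
\]
be the quasimomentum, where $h\in\R$ is fixed by $\Omega(E_2)=\Omega(E_3)$. As is well known, this common value is $V/2$, and $\Omega=k+O(k^{-1})$ at infinity.

For $y_-<0<y_+$ define
\beq\label{defF}
F(E,y_-,y_+)=V\,(x+2\mathfrak s t-X),\qquad X=\sum_\pm\int_0^{y_\pm}\omega_\pm(v(z),E)\,dz,
\eeq
where
\[
\omega_\pm(u,E)=\frac1{2\pi\I}\oint_{C_\pm}\frac{\sqrt{\la-u}}{\cR(\la)}\,d\la .
\]
The last integrand is real and holomorphic near $C_\pm$, so $\omega_\pm$ is real-valued. The residue theorem gives
\beq\label{om}
\omega_\pm(E_\pm,E)=0,\quad \pa_u\omega_+(b_+,E^0)=-\frac1{2ac},\quad \pa_u\omega_-(b_-,E^0)=\frac1{2c\sqrt{c^2-a^2}}.
\eeq

The $g$-function associated with $F$ is
\beq\label{defg}
g=G+\frac FV\,\Omega,\qquad
G(\la)=\cR(\la)\Big(4t+\sum_\pm\frac1{2\pi\I}\oint_{C_\pm}\frac{S(z,y_\pm)\,dz}{\cR(z)(\la-z)}\Big),
\eeq
for $\la$ outside the circles. Since the circles can be shrunk, $G/\cR$ is real on $\Lambda\cap\R$. Continuation of $G$ through the upper half of $C_\pm$ adds the term $S(\la,y_\pm)$ to the formula. Consequently
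\beq\label{loc}
g-S(\cdot,y_-)=\cR f_1,\qquad g-\frac F2=\cR f_2,\qquad g-S(\cdot,y_+)-\frac F2=\cR f_3,
\eeq
where $f_j$ is real and holomorphic for $|\la-E_j|<r_0/2$. Moreover, $G=4tk^3+(X-2\mathfrak st)k+O(k^{-1})$, and so
\beq\label{ginf}
g=kx+4k^3t+O(k^{-1}),\qquad\la\to\infty.
\eeq

\begin{lemma}\label{lemder}
We have $\pa F/\pa E_j=\frac V2f_j(E_j)$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
The function $u=\cR^{-1}\pa g/\pa E_j$ is holomorphic in the upper half-plane, and $u=O(\la^{-2})$ by \eqref{ginf}. Recall that $S$ does not depend on $E$. By \eqref{defg} and \eqref{loc}, $u$ is therefore real on $\R\setminus[E_2,E_3]$, while $\im u=-(2|\cR|)^{-1}\pa F/\pa E_j$ on $(E_2,E_3)$. Apart from inverse square roots, its only singularity is a simple pole at $E_j$ with residue $-f_j(E_j)/2$. Integrate $u$ over $\R$, passing above $E_j$, and take the imaginary part. This gives $\frac\pi2f_j(E_j)-\frac\pi V\,\pa F/\pa E_j=0$.
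\end{proof}

\begin{lemma}\label{lemcrit}
For large $t$ the function $F$ has exactly one critical point for which $(E,y_-/t,y_+/t)$ lies in a small fixed neighborhood of $(E^0,\eta_-,\eta_+)$. At this point
\beq\label{crit}
q_0(y_\pm)=E_\pm,\qquad f_j(E_j)=0,\quad j=1,2,3,
\eeq
and $E\to E^0$, $y_\pm/t\to\eta_\pm$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Regard $F/t$ as a function of $E$ and $z_\pm=y_\pm/t$. Since $q_0(tz_\pm)\to b_\pm$ and $tq_0'(tz_\pm)\to0$, it converges in $C^2$ to
\[
F^0=V\Big(12\xi+2\mathfrak s-\sum_\pm z_\pm\omega_\pm(b_\pm,E)\Big),
\]
which is $F/t$ for the pure step. By the inverse function theorem it suffices to show that $(E^0,\eta_-,\eta_+)$ is a nondegenerate critical point of $F^0$. Then \eqref{crit} follows from Lemma \ref{lemder} and \eqref{om}, because $\pa F/\pa y_\pm=-V\omega_\pm(q_0(y_\pm),E)$.

For the pure step and $E=E^0$ the function $g/t$ equals $g^0=4\cR+(12\xi+2\mathfrak s)\Omega$. We claim that
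\beq\label{g0}
\frac{dg^0}{d\la}=\frac{6(\la-\mu)(\la+a^2)}{\cR(\la)}.
\eeq
Both sides are quadratic polynomials divided by $\cR$ and equal $6k+6\xi/k+O(k^{-3})$, so they differ by $\mathrm{const}/\cR$. Both have zero integral over $(-a^2,0)$, the right side by \eqref{defa}. This proves \eqref{g0}. It follows that the square root terms of $g^0$ at $-c^2$, $-a^2$, and $0$ are $\eta_-\sqrt{\la+c^2}$, $0$, and $\eta_+\sqrt\la$. By Lemma \ref{lemder} and \eqref{om} our point is critical for $F^0$.

By \eqref{om}, the row of the Hessian which belongs to $z_\pm$ has exactly one nonzero entry, in the column of $E_\pm$. Hence the determinant is a nonzero multiple of $\pa_{E_2}^2F^0$. Differentiating $\pa_{E_2}F^0=0$ with respect to $\xi$ gives $(a^2)'\,\pa^2_{E_2}F^0=12\,\pa_{E_2}V$. The right side is positive, since $K$ increases with $\mathfrak m$.
\end{proof}

From now on $E$ and $y_\pm$ denote this critical point, and
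\beq\label{defTheta}
\Theta(x,t)=F(E,y_-,y_+).
\eeq
We record three consequences. First, $g/t\to g^0$ together with its derivative on bounded subsets of $\Lambda$, and $g'/t=6k+O(k^{-1})$ uniformly in $t$. Second, by \eqref{loc}, \eqref{crit}, and \eqref{g0},
\beq\label{zeta}
g=\frac\Theta2+\frac{2\I}3\zeta^{3/2}
\eeq
in a fixed neighborhood of $E_2$. Here $t^{-2/3}\zeta(\la)$ is a real increasing conformal map which vanishes at $E_2$ and has a conformal limit as $t\to\infty$. Third, put $p=\sqrt{\la-E_\pm}$ and $\vartheta_\pm=g-S(\cdot,y_\pm)$. Up to a real constant, $\vartheta_\pm$ is $tp^3$ times a real holomorphic function of $p^2$, which converges as $t\to\infty$ to a limit independent of $q_0$ and $L$. Integrating $d\vartheta_\pm/dp$ from $\re p$ to $p$ we get, for large $t$,
\beq\label{vth}
|\im\vartheta_\pm|\le C_1t|p|^2\im p,\qquad|\la-E_\pm|\le r_0/4,
\eeq
where $C_1$ depends only on $c$ and $\mathcal I$. We now fix
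\beq\label{consts}
A=2C_1+1,\qquad r=\min\Big\{\frac{r_0}5,\ \min_{\xi\in\mathcal I,\,\pm}\frac{|\eta_\pm|}{5A}\Big\}.
\eeq

Next we consider the equation $-\psi''+q_0\psi=\la\psi$. In matrix formulas a solution $\psi$ stands for the column $(\psi(0),\psi'(0))^\top$. Let $U(\la,y)$ be the transfer matrix from $0$ to $y$. For $0\le\arg n\le\pi/2$ put
\[
N[n]=n^{-1/2}\begin{pmatrix}1&1\\ \I n&-\I n\end{pmatrix}=n^{-\si_3/2}N[1],\qquad\det N[n]=-2\I .
\]
With $p(y)=\sqrt{\la-q_0(y)}$ let
\beq\label{Phiz}
\Phi^y(\la)=U(\la,y)^{-1}N[p(y)]\,\E^{\I S(\la,y)\si_3},\qquad|y|\ge L.
\eeq
Its columns are the two solutions which have exact WKB data at the point $y$. The next lemma is a version of Levinson's theorem (cf.\ \cite{Ea}). We write $\mathbf e_+=(1,0)^\top$ and $\mathbf e_-=(0,1)^\top$.

\begin{lemma}\label{lemwkb}
Let $\la\in\Lambda$.
\begin{enumerate}[(a)]
\item There are solutions $\varphi_\pm$, holomorphic inside $\Lambda$ and locally H\"older continuous of order $\eps$ on $\Lambda$, such that for $\pm y\ge L$
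\[
N[p(y)]^{-1}U(\la,y)\varphi_\pm=\E^{\pm\I S(\la,y)}\big(\mathbf e_\pm+O(\jl^{-3/2}|y|^{-\eps})\big).
\]
\item For large $|\la|$ and all $y\in\R$ this vector is a multiple of $\mathbf e_\pm+O(|\la|^{-3/2})$. Moreover, $\varphi_\pm(0)=k^{-1/2}(1+O(k^{-1}))$.
\item If $L\le\pm z\le\pm y$ and $|\im S(\la,y)|\le C_0$, then $(\Phi^y)^{-1}\Phi^z=I+O(|z|^{-\eps})$, with a constant which depends on $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\mathbf a=N[p(y)]^{-1}(\psi,\psi')^\top$ satisfies
\beq\label{sys}
\mathbf a'=(\I p(y)\si_3+\beta\si_1)\mathbf a,\qquad\beta=-\frac{q_0'}{4p(y)^2}.
\eeq
Put $\mathbf a=(I+\gamma\si_2)\mathbf b$ with $\gamma=-\beta/(2p(y))$. For $|y|\ge L$ we have $|\gamma|\le1/8$ and $\gamma=O(\jl^{-3/2}|y|^{-1})$. Then
\[
\mathbf b'=(\I p(y)\si_3+Z)\mathbf b,\qquad Z=(I+\gamma\si_2)^{-1}(\beta\gamma\si_1\si_2-\gamma'\si_2).
\]
Here $\|Z\|\le C\jl^{-3/2}(|q_0''|+|q_0'|^2)$, and by \eqref{hyp} this is integrable against $|y|^\eps$. Define $\varphi_+$ by $\mathbf b=\E^{\I S}\mathbf n$, where
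\[
\mathbf n(y)=\mathbf e_+-\int_y^\infty\operatorname{diag}\big(1,\E^{2\I(S(\la,z)-S(\la,y))}\big)Z(z)\mathbf n(z)\,dz,
\]
and define $\varphi_-$ symmetrically. The exponential is bounded by one, and its H\"older constant of order $\eps$ in $\la$ is $O(z^\eps)$. Iteration gives (a). For large $|\la|$ the same argument works on the whole line, with $S$ replaced by $\int_0^yp=S+O(k^{-1})$. This gives (b). For (c) apply Gronwall's inequality to $\E^{-\I S\si_3}\mathbf b$.
\end{proof}

Define the modified transmission coefficient and two fundamental matrices by
\[
T(\la)=\frac{-2\I}{\det[\varphi_+,\varphi_-]},\qquad\Phi_+=[\varphi_+,T\varphi_-],\qquad\Phi_-=[T\varphi_+,\varphi_-].
\]
For $\im\la>0$ the $\varphi_\pm$ are the Weyl solutions, so the denominator does not vanish. Nor does it vanish at real $\la>-c^2$ in $\Lambda$, because there $\im(\varphi_-'\ol{\varphi_-})<0\le\im(\varphi_+'\ol{\varphi_+})$. For $\la<\inf q_0$ the functions $\E^{\I\pi/4}\varphi_\pm$ are positive and monotone, and $T>0$. Let $\log T$ be the branch which is real there.

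Let $\Gamma$ be a simple arc in the upper half-plane which leaves $E_2$ vertically, passes above $C_-$, and ends on the real axis far to the left of $\inf q_0$. We define
\beq\label{defDelta}
\Delta_E=\frac V\pi\re\int_\Gamma\frac{\log T(\la)}{\cR(\la)}\,d\la,\qquad\Delta(\xi)=\Delta_{E^0}.
\eeq
Then $\Delta_E\to\Delta(\xi)$ as $t\to\infty$. Extend $f=-\I\log T/\cR$ to the lower half-plane by $f(\ol\la)=\ol{f(\la)}$, and let $\hat\Gamma$ be the positively oriented loop $\Gamma\cup\ol\Gamma$. For $\im\la\ge0$ let
\[
\delta_\pm(\la)=\frac{\cR(\la)}{2\pi\I}\oint_{\hat\Gamma}\frac{f(z)\,dz}{z-\la},
\]
with the sign $+$ outside and the sign $-$ inside the loop. Both functions are continued across $\Gamma$ by deforming it.

\begin{lemma}\label{lemdelta}
We have $\delta_--\delta_+=-\I\log T$. The function $\delta_\pm/\cR$ is real and holomorphic near the half-line $\pm(\la-E_2)>0$. The functions $d_\pm=\delta_\pm-\Delta_E\Omega/V$ satisfy $d_+=O(k^{-1})$ at infinity. As $\la\to E_2$,
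\[
\delta_+=\I\log|T(E_2)|+O(|\la-E_2|^\eps),\qquad\delta_-=\arg T(E_2)+O(|\la-E_2|^\eps).
\]
\end{lemma}

\begin{proof}
The first three claims follow from the Plemelj formula, the symmetry of $f$, and $-\frac1{2\pi\I}\oint_{\hat\Gamma}f=\Delta_E/V$. Next, consider the function which equals $(\delta_+-\I\log|T(E_2)|)/\cR$ to the right of $\Gamma$ and $(\delta_--\arg T(E_2))/\cR$ to the left. Near $E_2$ it is real on the real axis, so it extends by reflection, and it is $O(|\la-E_2|^{-1/2})$. Its jump across $\Gamma$ is
\[
-\I\,\frac{\log T(\la)-\log T(E_2)}{\cR(\la)}=O(|\la-E_2|^{\eps-1/2}).
\]
Hence it differs from the local Cauchy integral of this jump by a holomorphic function, and it is $O(|\la-E_2|^{\eps-1/2})$. In both estimates of Cauchy integrals one first tilts $\Gamma$ away from $\la$.
\end{proof}

\section{Comparison between $q(x,t)$ and the one-gap solution}\label{sec3}

Let $U(\la,x,t)$ be the fundamental matrix, acting on $(\psi,\psi_x)^\top$, of the Lax pair
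\beq\label{lax}
-\psi_{xx}+q\psi=\la\psi,\qquad\psi_t=(4\la+2q)\psi_x-q_x\psi,
\eeq
normalized by $U(\la,0,0)=I$. It is entire of finite order in $\la$, has determinant one, and $U(\la,y,0)=U(\la,y)$. We will construct a piecewise holomorphic approximation $\tilde U$ of it.

We first recall some facts about the one-gap potential with spectrum $[E_1,E_2]\cup[E_3,\infty)$ (see \cite{GH}). It is given by
\beq\label{Q}
Q(s)=\mathfrak s-2\nu(s)=E_2+E_3-E_1-2(E_3-E_1)\dn^2\Big(K(\mathfrak m)\Big(1+\frac{Vs}\pi\Big),\mathfrak m\Big),
\eeq
where $\nu(s)\in[E_2,E_3]$ is the Dirichlet eigenvalue and $\nu(0)=E_2$. Its Weyl functions are $m^0_\pm=(\pm\I\cR-\nu'/2)/(\la-\nu)$. If $U^0(\la,s)$ is its transfer matrix, then the columns of
\[
\Psi=U^0(\la,s)\,N\Big[\frac{\cR(\la)}{\la-E_2}\Big]
\]
are the Floquet solutions, and $\cN=\Psi\E^{-\I s\Omega\si_3}$ is periodic in $s$. Hence, uniformly in $s$, and up to a right factor which is bounded together with its inverse,
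\beq\label{frame}
\cN\simeq O_j|\la-E_j|^{(-1)^j\si_3/4}\ \text{ near }E_j,\qquad\cN\simeq\jl^{-\si_3/4}\ \text{ away from all }E_j.
\eeq
Here $O_j$ is $U^0(E_j,\cdot)$ evaluated at $s$ modulo the period. It is bounded, unimodular, and independent of $\la$. At infinity $\cN=k^{-\si_3/2}(N[1]+O(k^{-1}))$. From now on
\beq\label{defs}
s=\frac{\Theta(x,t)-\Delta_E}{V}.
\eeq

We say that a matrix $W$ is of \emph{band type} if $\ol W=W\si_1$, and of \emph{gap type} if $\ol W=\I W$. If $W_1$ and $W_2$ are invertible and of the same type, then $W_1W_2^{-1}$ is real. Real left factors preserve the type. So do right factors $\E^{\I\phi\si_3}$, with $\phi$ real for the band type and imaginary for the gap type. The matrix $N[n]$ is of band type for $n>0$ and of gap type for $n\in\I\R_+$. In particular, $\Psi$ is of band type on the bands and of gap type on the gaps.

\subsection*{The regions}
Let $M$ be a large constant and $\varrho=(M/t)^{2/3}$. In what follows $o(1)$ refers to $t\to\infty$ with $M$ fixed. The positive constants $C$ and $c_0$, and those implied by $O(\cdot)$, do not depend on $M$ or on $t\ge t(M)$. Fix a small angle $\theta\in(0,\pi/6)$. In the upper half-plane introduce the following sets:
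\begin{itemize}
\item the half-discs $D_j$ of radius $\varrho$ about $E_j$, and $\D_\pm$ of radius $r$ about $E_\pm$;
\item the strips $\cS_-$ over $(E_1,E_2)$ and $\cS_+$ over $(E_3,\infty)$, given by $\mathsf d>\varrho/2$ and $\im\la<M/(4t\sqrt{\mathsf d})$, where $\mathsf d=\min_j|\re\la-E_j|$;
\item the triangle $\cG_+$ with base $[E_2,E_3]$ and base angles $\theta$;
\item the sector $\cG_-=\{\arg(\la-E_1)>\pi-\theta,\ |\la-E_1|<1+\sup|q_0|\}$.
\end{itemize}
We remove the $D_j$ from $\cS_\pm$ and $\cG_\pm$. The complement of all $D_j$, $\cS_\pm$, and $\cG_\pm$ is called the exterior. We also cut $\cG_\pm\cap\D_\pm$ into the boxes $2^n\varrho<|\la-E_\pm|<2^{n+1}\varrho$, $n\ge0$.

By \eqref{g0}, $(g^0)'$ is positive on $(0,\infty)$ and negative on $(-c^2,-a^2)$. Also, $\im g^0$ is positive on $(-a^2,0)$ and negative on $(-\infty,-c^2)$. Together with \eqref{zeta} this shows that $\pm\re g'$ is comparable to $t\sqrt{\mathsf d}$ in $\cS_\pm\setminus\D_\pm$. If $\theta$ is small, we conclude that outside $\D_+\cup\D_-$
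\beq\label{sign}
\begin{aligned}
&|\im g|\le CM&&\text{in }\cS_\pm,\\
&\pm\im g\ge c_0M&&\text{where $\cS_\pm$ or $\cG_\pm$ borders on the exterior.}
\end{aligned}
\eeq

\subsection*{The approximation}
Outside $\D_+\cup\D_-\cup D_2$ put
\beq\label{par}
\tilde U=\Psi\E^{\I(G+\delta_\pm)\si_3}\Phi^{-1}=\cN\E^{\I(g+d_\pm)\si_3}\Phi^{-1},\qquad
\Phi=\begin{cases}\Phi_\pm&\text{in the exterior},\\ \Phi^{\pm\sqrt t}&\text{in }\cS_\pm,\\ [\varphi_+,u_+]&\text{in }\cG_+,\\ [u_-,\varphi_-]&\text{in }\cG_-.\end{cases}
\eeq
The sign is that of the region. In the exterior both signs give the same matrix, by Lemma \ref{lemdelta}. The solution $u_\pm$ is fixed by $u_\pm(\pm L)=0$ and $\det\Phi=-2\I$. To see that this is possible we use the identity
\beq\label{green}
\frac d{dy}\re(\psi'\ol\psi)=|\psi'|^2+\re(q_0-\la)|\psi|^2 .
\eeq
For $\la\in\cG_\pm\setminus\D_\pm$ we have $\re(q_0-\la)>0$ on $\pm y\ge L$, and $\varphi_\pm$ decays there. Hence $\varphi_\pm(\pm L)\ne0$.

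In $\D_\pm$ put $p=\sqrt{\la-E_\pm}$, which equals $p(y_\pm)$ by \eqref{crit}, and
\beq\label{paredge}
\tilde U=\Psi\E^{\I(G-S(\la,y_\pm)+\delta_\pm)\si_3}\,Y^{-1}N[p]^{-1}U(\la,y_\pm),\qquad
Y=\begin{pmatrix}1&\rho_-\\ \rho_+&1\end{pmatrix}.
\eeq
In the strip and in the small half-disc we take $Y=I$. Elsewhere we choose two solutions $\psi_+$ and $\psi_-$ and require the columns of $N[p]Y$ to be proportional to their data at the point $y=y_\pm$. That is,
\[
\rho_+=\frac{\I p\psi_+(y)-\psi_+'(y)}{\I p\psi_+(y)+\psi_+'(y)},\qquad
\rho_-=\frac{\I p\psi_-(y)+\psi_-'(y)}{\I p\psi_-(y)-\psi_-'(y)}.
\]
In the exterior, $\psi_+$ and $\psi_-$ are the Weyl solutions at $+\infty$ and $-\infty$. In the $n$-th box they are the solutions which vanish at $y+\ell_n$ and at $y-\ell_n$, where $\ell_n=At2^{n+1}\varrho\le2At|p|^2$. By \eqref{consts} we have $2At|p|^2\le|y|/2$, so \eqref{hyp} gives
\beq\label{flat}
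q_0'(z)=o(t^{-1}),\qquad q_0(z)-E_\pm=o(|p|^2)\qquad\text{for }|z-y|\le2At|p|^2.
\eeq
Thus for $\la$ in a box $\re(q_0-\la)>0$ on this interval. By \eqref{green}, $\re(\psi_+'/\psi_+)<0<\re(\psi_-'/\psi_-)$ on $(y-\ell_n,y+\ell_n)$. In the exterior, $\im(\psi_-'/\psi_-)<0<\im(\psi_+'/\psi_+)$ on $\R$. In both cases $Y$ is holomorphic and invertible, and in the boxes it is real.

It remains to define $\tilde U$ in $D_2$. By Lemma \ref{lemdelta}, as $\la\to E_2$,
\[
\Phi_\pm\E^{-\I\delta_\pm\si_3}\to\Phi_*=[\mathbf f_1,\mathbf f_2]:=\big[\,|T|\varphi_+,\ \E^{\I\arg T}\varphi_-\big]\Big|_{\la=E_2}.
\]
This matrix has the properties
\beq\label{three}
\E^{\I\pi/4}\mathbf f_1\in\R^2,\qquad\det[\mathbf f_1,\mathbf f_2]=\det[\ol{\mathbf f_2},\mathbf f_2]=-2\I .
\eeq
Let $\cA(\zeta)=[\mathbf a_1,\mathbf a_2]$, where $\mathbf a_j=(A_j',A_j)^\top$ and
\[
A_1=-2\sqrt\pi\,\E^{-\pi\I/4}\Ai(\zeta),\qquad A_2=2\sqrt\pi\,\E^{-5\pi\I/12}\Ai(\E^{-2\pi\I/3}\zeta).
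\]
The asymptotics of the Airy function give
\beq\label{airy}
\cA(\zeta)=N[\I\zeta^{-1/2}]\big(I+O(\zeta^{-3/2})\big)\E^{-\frac23\zeta^{3/2}\si_3}
\eeq
in closed subsectors of $0\le\arg\zeta<\pi$. For $\pi/2\le\arg\zeta\le\pi$ the same formula holds if $\mathbf a_1(\zeta)$ is replaced by $\ol{\mathbf a_2(\ol\zeta)}$. Since Wronskians are constant, $\cA(\zeta)$ has the properties \eqref{three} for every real $\zeta$.

We claim that $\cA(\zeta)\Phi_*^{-1}$ is real for real $\zeta$. Let $P$ be the real matrix with $P\mathbf f_2=\mathbf a_2$. Then $\det P=1$, so $P\mathbf f_1-\mathbf a_1$ is a multiple of $\mathbf a_2$. It is also a multiple of a real vector, while $\mathbf a_2$ is not. Hence it vanishes, which proves the claim. In $D_2$ we put
\beq\label{parairy}
\tilde U=\Psi_*\,N[\I\zeta^{-1/2}]^{-1}\cA(\zeta)\Phi_*^{-1},\qquad\Psi_*=\Psi\E^{(\I G+\frac23\zeta^{3/2})\si_3}.
\eeq
By \eqref{zeta}, $\Psi_*=\cN\E^{\I(\Theta/2-\Delta_E\Omega/V)\si_3}$, and the last factor is bounded together with its inverse.

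On the real axis each of \eqref{par}, \eqref{paredge}, and \eqref{parairy} is a quotient of two matrices of the same type, multiplied by a real matrix. Therefore $\tilde U$ is real there and extends by Schwarz reflection. Its singularities at the $E_j$ are $O(|\la-E_j|^{-1/2})$, hence removable. We extend $\cN$ by $\cN(\ol\la)=\ol{\cN(\la)}$. Now $\tilde U$ is holomorphic and invertible off the symmetric contour $\Sigma$ formed by the arcs across which its definition changes. We write its left and right boundary values as
\[
\tilde U_r\tilde U_l^{-1}=\cN(I+w)\cN^{-1}.
\]

\subsection*{The estimates}
The following lemma takes the place of all information about the scattering data near $-c^2$ and $0$.

\begin{lemma}\label{lemric}
Let $y=y_\pm$, $\varrho\le|\la-E_\pm|\le r$, and suppose that $\la$ does not lie below the upper boundary of $\cS_\pm$. Put $\kappa=t|p|^2\im p$ and $\ell=At|p|^2$. Call a solution $\psi_+$ admissible if $m=\psi_+'/\psi_+$ satisfies one of the following conditions on $[y,y+\ell)$:
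\[
\im m>0\ \text{ and }\ \arg p^2\le\pi-\theta,\qquad\text{or}\qquad\re m<0\ \text{ and }\ \arg p^2\ge\pi-\theta .
\]
Then $\kappa\ge c_0M$, and $|\rho_+|\le C\E^{-A\kappa}+o(1)$ for every admissible solution. The values of $\rho_+$ for two admissible solutions differ by at most $C\E^{-A\kappa}$. The same holds for $\rho_-$, with $m=-\psi_-'/\psi_-$ on $(y-\ell,y]$.
\end{lemma}

\begin{proof}
The bound $\kappa\ge c_0M$ follows from $\im\la=2\re p\im p$ and the definitions of $\varrho$ and $\cS_\pm$. By \eqref{flat} we have on $[y,y+\ell]$
\[
p(z)=p\,(1+o(1)),\quad\im p(z)=(1+o(1))\im p,\quad\beta(z)=o\Big(\frac1{t|p|^2}\Big)=o(\im p).
\]
For the second relation use $\im p(z)=\im\la/(2\re p(z))$ when $\arg p\le\pi/4$. In the first case of the lemma $\im(\I p(z)+m)\ge c_0|p|$, and in the second $\re(\I p(z)+m)\le-c_0|p|$. Hence
\[
\rho(z)=\frac{\I p(z)-m(z)}{\I p(z)+m(z)}=\frac{2\I p(z)}{\I p(z)+m(z)}-1
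\]
is bounded. By \eqref{sys} it satisfies $\rho'=-2\I p(z)\rho+\beta(1-\rho^2)$. Variation of constants from $y+\ell$ to $y$ yields
\[
|\rho(y)|\le C\E^{-\ell\im p}+C\sup|\beta|/\im p=C\E^{-A\kappa}+o(1).
\]
For two such functions, $(\rho-\hat\rho)'=-\big(2\I p(z)+\beta(\rho+\hat\rho)\big)(\rho-\hat\rho)$. The real part of the coefficient is at least $\im p$, which gives the second estimate. The reflection $z\mapsto-z$ gives the claims for $\rho_-$.
\end{proof}

\begin{lemma}\label{lemjump}
On $\Sigma$ we have $\|w(\la)\|\le\epsilon\jl^{-3/2}$ with $\epsilon=C/M+o(1)$.
\end{lemma}

\begin{proof}
The functions $d_\pm$ are bounded on the arcs where they are used, so we omit the conjugation by $\E^{\I d_\pm\si_3}$. Reversing the orientation of an arc only replaces $I+w$ by its inverse.

\emph{1. Arcs inside $\D_\pm$.} If $Y$ and $\hat Y$ belong to the two sides, then
\beq\label{jY}
I+w=\E^{\I\vartheta_\pm\si_3}Y^{-1}\hat Y\E^{-\I\vartheta_\pm\si_3}.
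\eeq
All solutions used in $Y$ and $\hat Y$ are admissible, so $Y^{-1}$ is bounded for large $M$ and $t$. By \eqref{vth} the conjugation costs a factor of at most $\E^{2C_1\kappa}$. Between two boxes, or between a box and the exterior, Lemma \ref{lemric} and \eqref{consts} give $\|w\|\le C\E^{(2C_1-A)\kappa}\le C\E^{-c_0M}$. On the remaining arcs one of the two matrices is $I$, and $\kappa\le CM$. There $\|w\|\le C\E^{-c_0M}+o(1)$.

\emph{2. The circles $|\la-E_\pm|=r$.} In the strip, $I+w=\E^{\I g\si_3}(\Phi^{y_\pm})^{-1}\Phi^{\pm\sqrt t}\E^{-\I g\si_3}$. Both $\im g$ and $\im S(\la,y_\pm)$ are $O(M)$, so $w=o(1)$ by Lemma \ref{lemwkb}(c).

On the rest of the circle the columns of the matrix $\Phi$ in \eqref{par} are admissible. In $\cG_\pm$ this follows from \eqref{green}. Let $\hat Y$ be formed from these two solutions. Then
\[
N[p]^{-1}U(\la,y_\pm)\Phi=\hat YJ\E^{\I S(\la,y_\pm)\si_3}
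\]
with a diagonal matrix $J$. By Lemma \ref{lemwkb}(a), the column of $\hat YJ$ which belongs to $\varphi_\pm$ is $\mathbf e_\pm+o(1)$. The other column of $\hat Y$ is bounded, and $\det(\hat YJ)=1$. Hence $J=I+o(1)$. The jump is the matrix \eqref{jY} multiplied by $J$, and Step 1 applies.

\emph{3. Boundaries of $\cG_\pm$ outside the discs.} Here $I+w=\E^{\I g\si_3}\Phi^{-1}\Phi_\pm\E^{-\I g\si_3}$. The matrix $\Phi^{-1}\Phi_\pm$ has unit diagonal. It is upper triangular for the sign $+$ and lower triangular for the sign $-$. It is bounded, because these arcs stay in a compact subset of $\Lambda$ on which $T$ is continuous. By \eqref{sign}, $\|w\|\le C\E^{-c_0M}$.

\emph{4. Boundaries of $\cS_\pm$ outside the discs.} The formula for the jump is the same. Since $\im\la\le\varrho$, we have $\im S(\la,\pm\sqrt t)=o(1)$. We claim that in $\cS_+\setminus\D_+$
\[
(\Phi^{\sqrt t})^{-1}\Phi_+=\begin{pmatrix}1&O(\jl^{-3/2})\\0&1\end{pmatrix}+O(t^{-\eps/2}\jl^{-3/2}).
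\]
The first column is given by Lemma \ref{lemwkb}(a). For bounded $\la$ the second column is bounded, by part (c) with $z=L$. For large $\la$ the ratio of its first entry to its second is $O(|\la|^{-3/2})$, by part (b). Since the determinant is one, the claim follows. In $\cS_-\setminus\D_-$ the same argument gives the lower triangular analogue. Now \eqref{sign} yields $\|w\|\le(C\E^{-c_0M}+o(1))\jl^{-3/2}$.

\emph{5. The circle $|\la-E_2|=\varrho$.} Up to conjugation by a bounded diagonal matrix,
\[
I+w=N[\I\zeta^{-1/2}]^{-1}\cA(\zeta)\,\Phi_*^{-1}\Phi\,\E^{-\I\delta_\pm\si_3}\,\E^{\frac23\zeta^{3/2}\si_3},
\]
and $|\zeta|^{3/2}$ is comparable to $M$. In the exterior $\Phi\E^{-\I\delta_\pm\si_3}=\Phi_*+o(1)$. Moreover $\arg\zeta\le\pi-c_0$, because the strip meets the circle at an angle independent of $M$ and $t$. Thus \eqref{airy} gives $\|w\|\le C/M+o(1)$. In $\cG_+$ there is an additional bounded upper triangular factor, as in Step 3. It contributes $O(|\E^{-\frac43\zeta^{3/2}}|)=O(\E^{-c_0M})$.

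In $\cS_-$, Lemma \ref{lemwkb}(c) gives $\Phi^{-\sqrt t}(\la)=\Phi^{z}(E_2)+O(|z|^{-\eps})+o(1)$ for every fixed $z\le-L$. As $z\to-\infty$, the matrix $\Phi^z(E_2)$ tends to $[\ol{\varphi_-},\varphi_-]$. Therefore $\Phi\E^{-\I\delta_-\si_3}=[\ol{\mathbf f_2},\mathbf f_2]+o(1)$. Since $\cA\Phi_*^{-1}$ is real and entire, it maps this matrix to $[\ol{\mathbf a_2(\ol\zeta)},\mathbf a_2(\zeta)]+o(1)$. The second form of \eqref{airy} completes the proof.
\end{proof}

\begin{lemma}\label{lemsmall}
For large $M$ and $t$ there is a row vector $H(\la)$, holomorphic off $\Sigma$, such that $H\tilde U$ is entire of finite order. Along every nonreal ray
\[
H(\la)=(1,0)+\frac{(h_1,h_2)}{\la}+o(\la^{-1}),\qquad|h_1|+|h_2|\le C\epsilon .
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the Cauchy integral over $\Sigma$, so that $\mathcal C_l-\mathcal C_r=I$. Put $\mathcal K\phi=\mathcal C_r(\phi\cN^{-1})\cN$ for row vectors $\phi$. We first show that $\mathcal K$ is bounded on $L^2(\Sigma)$, uniformly in $M$ and $t$.

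Call a curve regular if its length inside any disc is at most $C$ times the radius. The contour $\Sigma$ is covered by a fixed number of regular curves with a fixed constant. Indeed, the arcs between the boxes of one sector lie on a single zigzag curve. By David's theorem \cite{Da}, the Cauchy operator from $L^2$ of one regular curve to $L^2$ of the same or another one is bounded in terms of the regularity constants only. So $\mathcal C_r$ is uniformly bounded on $L^2(\Sigma)$.

The same is true after conjugation by $\chi^{\pm1/4}$, where $\chi=|\la-E_j|$ or $\chi=\jl$. The conjugation changes the kernel by at most
\[
C\,\frac{1+(\chi(\la)/\chi(z))^{\pm1/4}}{\chi(\la)+\chi(z)},
\]
and this passes Schur's test with the test function $\chi^{-1/2}$. Now split $\phi$ into four parts, supported in the discs $|\la-E_j|<r_0$ and in their complement. On the $r_0/2$-neighborhood of each of these sets, \eqref{frame} reduces $\mathcal K$ to the weighted operators just discussed. Off that neighborhood its kernel is uniformly Hilbert--Schmidt, again by \eqref{frame}. This proves the bound for $\mathcal K$.

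By \eqref{frame}, the row $(1,0)\cN$ is $O(|\la-E_j|^{-1/4})$ near $E_j$ and $O(|\la|^{-1/4})$ at infinity. By Lemma \ref{lemjump}, the equation $\phi=\big((1,0)\cN+\mathcal K\phi\big)w$ therefore has a solution with $\|\phi\|_{L^2}\le C\epsilon$. The Cauchy--Schwarz inequality gives
\[
\|\phi\cN^{-1}\|_{L^1}\le\epsilon\int_\Sigma\big(|(1,0)\cN|+|\mathcal K\phi|\big)\,\|\cN^{-1}\|\jl^{-3/2}|d\la|\le C\epsilon .
\]
Put $H=(1,0)+\mathcal C(\phi\cN^{-1})$. Its expansion at infinity follows by dominated convergence. Since $H_l=H_r\cN(I+w)\cN^{-1}$, the product $H\tilde U$ has no jump and is entire. Finally, $|H|\le1+C/\operatorname{dist}(\la,\Sigma)$, and $\log^+\|\tilde U\|=O(\jl^{3/2})$ for fixed $x$ and $t$. The sub-mean value inequality for $\log|H\tilde U|$ on unit discs shows that the order is finite.
\end{proof}

\begin{lemma}\label{lemrec}
We have $q(x,t)=Q(s)+4h_1+2h_2^2$.
\end{lemma}

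\begin{proof}
Fix $x$ and $t$ and let $\la\to\infty$ along a ray in the open upper half-plane. We use two known facts. First, for a solution $q$ with bounded derivatives the flow \eqref{lax} maps Weyl solutions to Weyl solutions (\cite[Section 2]{LY}). Second, the Weyl functions of $q(\cdot,t)$ satisfy
\beq\label{weyl}
m_\pm=\pm\I k\pm\frac{q}{2\I k}+\frac{q_x}{4k^2}+O(k^{-3}),
\eeq
with an error controlled by local bounds on finitely many derivatives of $q$ (see \cite{CG}).

Let $(\psi_+,\psi_-)$ be the first row of $U(\la,x,t)\Phi_+$. By \eqref{lax} and \eqref{weyl},
\[
\pa_x\log\psi_\pm=\pm\I k+O(k^{-1}),\qquad\pa_t\log\psi_\pm=(4\la+2q)m_\pm-q_x=\pm4\I k^3+O(k^{-1}).
\]
Since $\det\Phi_+=-2\I$, we also have $\psi_+\psi_-=2\I/(m_+-m_-)$. Together with Lemma \ref{lemwkb}(b) this gives
\[
U\Phi_+=k^{-\si_3/2}\big(N[1]+o(1)\big)\E^{\I(kx+4k^3t)\si_3}.
\]
By \eqref{ginf} and Lemma \ref{lemdelta}, $\tilde U\Phi_+=\cN\E^{\I(g+d_+)\si_3}$ has the same asymptotics. Hence $\tilde UU^{-1}=k^{-\si_3/2}(I+o(1))k^{\si_3/2}$, and $H\tilde UU^{-1}\to(1,0)$. By the symmetry of $\tilde UU^{-1}$ this holds on all nonreal rays. The function $H\tilde UU^{-1}$ is entire of finite order, so the Phragm\'en--Lindel\"of principle shows that it equals $(1,0)$.

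Thus $(\psi_+,\psi_-)=H\cN\E^{\I(g+d_+)\si_3}$. Multiplying the two entries, we get with $H=(H_1,H_2)$
\[
\frac{2\I}{m_+-m_-}=\frac{2\I}{m^0_+-m^0_-}\,(H_1+H_2m^0_+)(H_1+H_2m^0_-).
\]
By \eqref{weyl} the left side is $k^{-1}(1+\frac{q}{2\la}+o(\la^{-1}))$. The first factor on the right has the same expansion with $Q(s)$ in place of $q$. The remaining product is $1+(2h_1+h_2^2)/\la+o(\la^{-1})$.
\end{proof}

Lemmas \ref{lemjump}--\ref{lemrec} give $\limsup_{t\to\infty}\sup_{\xi\in\mathcal I}|q(x,t)-Q(s)|\le C/M$. The left side does not depend on $M$, so it is zero. By \eqref{Q}, $Q$ is a continuous function of $E$ and $Vs$ which is $2\pi$-periodic in $Vs$. Moreover $Vs=\Theta-\Delta_E$, $E\to E^0$, and $\Delta_E\to\Delta(\xi)$. This establishes our main result.

\begin{theorem}\label{main}
Let $q$ be a solution of the KdV equation whose initial data satisfy \eqref{ini} and \eqref{hyp}, and let $\mathcal I\subset(-c^2/2,c^2/3)$ be a compact interval. Let $\Theta(x,t)$ be the critical value \eqref{defTheta} of the function \eqref{defF}, and let $\Delta(\xi)$ be given by \eqref{defDelta}. Then, as $t\to\infty$, uniformly for $\xi=\frac x{12t}\in\mathcal I$,
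\[
q(x,t)=c^2-a^2-2c^2\dn^2\Big(K+\frac K\pi\big(\Theta(x,t)-\Delta(\xi)\big),\frac ac\Big)+o(1),
\]
where $a=a(\xi)$ is determined by \eqref{defa} and $K=K(a/c)$.
\end{theorem}

The leading term is the one-gap solution with spectrum $[-c^2,-a^2]\cup[0,\infty)$ and phase $tB(\xi)$, shifted by $\Theta-tB-\Delta$. This shift now plays the role of the right-hand side in the Jacobi inversion problem of \cite{EGT}.

\section{Comparison between the long-range and the short-range formula}\label{sec4}

It remains to see how far $\Theta$ is from $tB$. If $\tilde q\in L^1$, there are ordinary Jost solutions $\varphi^0_\pm\sim(\la-b_\pm)^{-1/4}\exp(\pm\I y\sqrt{\la-b_\pm})$, $y\to\pm\infty$. In this case put $T_0=-2\I/\det[\varphi^0_+,\varphi^0_-]$, and let $\Delta_0(\xi)$ be defined by \eqref{defDelta} with $T_0$ in place of $T$.

\begin{theorem}\label{phase}
Assume \eqref{ini} and \eqref{hyp}, and let $\mathcal D$ be given by \eqref{defD}.
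\begin{enumerate}[(a)]
\item We have $\Theta=tB+o(t)$ and, more precisely,
\[
\Theta=tB+\mathcal D+O\Big(1+\int_{\eta_-t}^{\eta_+t}\tilde q(y)^2dy+t\sum_\pm\tilde q(\eta_\pm t)^2\Big).
\]
\item If $\tilde q\in L^2$ and $x\tilde q(x)^2\to0$, then $\Theta-tB-\mathcal D$ converges as $t\to\infty$, uniformly on $\mathcal I$.
\item If $\tilde q\in L^1$, then $\Theta-\Delta=tB-\Delta_0+o(1)$.
\item Fix $\xi$. There is a constant $\phi_0$ with $q(12\xi t,t)=\cQ(tB+\phi_0,\xi)+o(1)$ if and only if $\Theta(12\xi t,t)-tB$ has a finite limit. Under the assumptions of (b) this means that $\mathcal D(\xi,t)$ has a finite limit.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\tilde v(y)=v(y)-b_\pm$ for $\pm y>0$, so that $\tilde v=\tilde q$ for $|y|\ge L$. We use the variables from the proof of Lemma \ref{lemcrit}. At $(E^0,\eta_-,\eta_+)$ the gradient of $F/t$ equals that of $F/t-F^0$. Hence it is $O(\tau)$, where
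\[
\tau=\frac1t\int_{\eta_-t}^{\eta_+t}|\tilde v|\,dy+\sum_\pm|\tilde q(\eta_\pm t)|=o(1).
\]
The Hessian is uniformly nondegenerate. So the critical point is at distance $O(\tau)$, and moving to it changes $F/t$ by $O(\tau^2)$. Thus, with $V=\pi c/K$,
\beq\label{expan}
\Theta=tB-V\sum_\pm\int_0^{\eta_\pm t}\omega_\pm(v(y),E^0)\,dy+O(t\tau^2).
\eeq
By \eqref{om}, $\omega_\pm(v,E^0)=\pa_u\omega_\pm(b_\pm,E^0)\,\tilde v+O(\tilde v^2)$. The linear terms give $\mathcal D$, up to a bounded function of $\xi$ alone. The Cauchy--Schwarz inequality applied to $\tau$ now yields (a). In case (b) we have $t\tau^2\to0$ and the integrals of the quadratic remainders converge, which proves (b).

Let $\tilde q\in L^1$. Then $\tilde q(x)^2\le2\int_{|y|\ge|x|}|\tilde q\,q_0'|\,dy=o(|x|^{-1})$, so again $t\tau^2\to0$. Put $S_\pm(\la)=\lim_{y\to\pm\infty}\big(S(\la,y)-y\sqrt{\la-b_\pm}\big)$. By \eqref{expan} and \eqref{om},
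\[
\Theta-tB\to-VX_\infty,\qquad X_\infty=\sum_\pm\frac1{2\pi\I}\oint_{C_\pm}\frac{S_\pm}{\cR}\,d\la,
\]
where $\cR$ is taken at $E^0$. On the other hand $\varphi_\pm=\E^{\pm\I S_\pm}\varphi^0_\pm$. Hence $\log T=\log T_0-\I(S_+-S_-)$ and
\[
\Delta=\Delta_0+\frac V{2\pi\I}\oint_{\hat\Gamma}\frac{S_+-S_-}{\cR}\,d\la .
\]
The function $S_+/\cR$ is holomorphic outside $\hat\Gamma$ and $C_+$, and it is $O(\la^{-2})$. The function $S_-/\cR$ is holomorphic between $\hat\Gamma$ and $C_-$. Therefore $\Delta=\Delta_0-VX_\infty$, and (c) follows.

In (d) sufficiency is immediate from Theorem \ref{main}. For necessity put $\phi(t)=\Theta(12\xi t,t)-tB$. Since $\Theta$ is a critical value, $\phi'(t)=V(E)(12\xi+2\mathfrak s)-B\to0$. Also $B=2g^0(-a^2)<0$ by \eqref{g0}. Thus $tB$ runs through a full period while $\phi$ changes by $o(1)$. Consequently every limit point $\phi_1$ of $\phi$ modulo $2\pi$ satisfies $\cQ(\cdot+\phi_1-\Delta,\xi)=\cQ(\cdot+\phi_0,\xi)$. This determines $\phi_1$ modulo $2\pi$. Since $\phi$ is continuous, it converges.
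\end{proof}

Suppose that $x\tilde q\in L^1$. Then there are finitely many eigenvalues $\la_j<-c^2$, and $\log T_0$ has at most a logarithmic singularity at $-c^2$ (\cite{EGLT}). We may then move $\Gamma$ onto the real axis. Since $\arg T_0$ increases by $\pi$ at each $\la_j$, we find
\[
\Delta_0(\xi)=\frac cK\int_a^c\frac{\log|T_0(-u^2)|^2\,du}{\sqrt{(c^2-u^2)(u^2-a^2)}}+\frac{\pi c}K\sum_j\int_{\la_j}^{-c^2}\frac{d\la}{|\cR(\la)|}.
\]
Here $|T_0|^2$ is the modulus of the product of the left and the right transmission coefficient. So the first term is the phase shift of \cite{EGKT}, \cite{EGT}. In \cite{EGT} it is written with a plus sign. With $B$ as in \eqref{defQ} the minus sign in \eqref{old} is forced, because translating $q_0$ to the right by $x_0$ multiplies $|T_0(-u^2)|$ by $\E^{ux_0}$ and so increases $\Delta_0$ by $\pi cx_0/K$.

Finally, let $\tilde q(x)=\gamma_\pm|x|^{-\alpha}$ for large $\pm x$. For $0<\alpha<1$, Theorem \ref{phase}(a) gives
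\[
\Theta-tB=\frac{\pi}{2K(1-\alpha)}\left(\frac{\gamma_+\eta_+^{1-\alpha}}{a}+\frac{\gamma_-|\eta_-|^{1-\alpha}}{\sqrt{c^2-a^2}}\right)t^{1-\alpha}+O\Big(\int_1^ty^{-2\alpha}dy\Big).
\]
The remainder converges if $\alpha>1/2$. For $\alpha\le1/2$ this expansion no longer determines the wave, and one uses the full critical value from Theorem \ref{main}. For Coulomb tails, $\alpha=1$, we obtain
\[
q(x,t)=\cQ\left(tB(\xi)+\frac\pi{2K}\Big(\frac{\gamma_+}a+\frac{\gamma_-}{\sqrt{c^2-a^2}}\Big)\log t+\phi_0(\xi),\ \xi\right)+o(1)
\]
with a continuous function $\phi_0$. On every ray where the coefficient of $t^{1-\alpha}$ or of $\log t$ is nonzero, no formula of the form \eqref{old} can hold, whatever the phase shift.

\end{document}
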